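\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hQ}{\widehat Q}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Minimax tests of independence\\ in contamination and latent class models}
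\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample is drawn from a mixture of a known source and $K$ unknown components.
We determine how many observations are needed to test that the unknown
components have independent coordinates. For $K=1$ this is independence testing
in a contamination model; without a source it is goodness of fit for the
nonparametric latent class model. For a table with $N$ cells and longest side
$k$, and alternatives at total variation distance $\eps$, the minimax sample
size is
\[
  \frac{\sqrt N}{\eps^2}+\frac{\sqrt{KN}}{\eps}+\frac{Kk}{\eps^2}
\]
up to powers of $\log N$. The upper bound holds for every source, needs no
identifiability, separation or positivity condition, and has no logarithmic
factor in fixed dimension. The lower bound holds for the worst source, and also
without a source when $K\ge3$ and $\eps$ is small. For fixed $K$, fixed
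dimension and balanced tables, the answer is $\sqrt N/\eps^2$ up to constants,
as for a simple null hypothesis. For $s$-H\"older densities in dimension $d$ we
obtain the minimax separation rate $n^{-2s/(4s+d)}$, and for a component of
weight $p$ mixed with a uniform source the effective sample size is $np^2$. The
main tool is a one-sided aggregation rule, which learns a measure dominating
the unknown components without assigning observations to them.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $L$ be the law of a random vector with $d\ge2$ coordinates. In a
contamination model,
\begin{equation}\label{eq:cont}
  L=(1-p)F_0+pF,
\end{equation}
the source $F_0$ is given, and neither the weight $p$ nor the component $F$ is.
\citet{LMV2026} ask whether the coordinates of $F$ are independent. With
several unknown components, the same question concerns the basic assumption of
latent class analysis and of nonparametric multivariate mixtures
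\citep{HallZhou2003,AMR2009}. Both problems are instances of
\begin{equation}\label{eq:null}
  H_0:\ L\in\cH=\Bigl\{w_0F_0+\sum_{r=1}^Kw_r\,F_{r,1}\otimes\dots\otimes F_{r,d}\Bigr\},
\end{equation}
where the probability vector $(w_0,\dots,w_K)$ and the univariate laws
$F_{r,j}$ are unrestricted. The model \emph{without a source} is obtained by
imposing $w_0=0$; in formulas we then read $F_0=0$.

For $d=2$ and $K=1$, \citet{LMV2026} construct an Inversion--Best Matching
(IBM) test and derive its limit law at each fixed null distribution satisfying
an identification condition. They also document the effect of weak
identification: on null data imitating a study of $6033$ genes with
$p\approx0.08$, the test rejects every time. \citet{HNK2026} treat a related
problem in weakly supervised learning. In latent class models, likelihood ratio
statistics have nonstandard limits at singular points \citep{Drton2009}.
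Available procedures estimate the number of components within the model
\citep{KwonMbakop2021}, or test the fit for components of a parametric form
\citep{BBW2025,Qing2026}. These works do not determine which departures
from~\eqref{eq:null} can be detected with $n$ observations.

For a table with $N$ cells and longest side $k$, the answer is known when $K=1$
and there is no source: departures of size $\eps$ require of the order of
$\sqrt N/\eps^2+(kN)^{1/3}/\eps^{4/3}$ observations \citep{ADK2015,DK2016}.
\citet{AKR2019} solve the case of two components that are known or can be
sampled separately. For mixtures of unknown products, estimation in total
variation has been studied by \citet{JainOrlitsky2020}, \citet{CKT2024} and
\citet{Tang2026}. Such an estimate is of little help in testing, because
deciding whether $L$ is close to or far from a given law takes $N/\log N$
observations \citep{VV2011}. \citet{ADK2015} showed that an estimate accurate in
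$\chi^2$ distance does suffice. It is easy to obtain for a single product, whose
marginals are observed. In a mixture the labels are missing, and a component of
negligible mass, concentrated on few cells, can dominate the $\chi^2$ distance.

We get round this difficulty by first learning a measure of bounded mass that
lies above $L$, apart from a remainder which is small in the $\chi^2$ sense.
Once this measure is used as a weight, least squares and a quadratic statistic
complete the test. The results are as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We find the minimax sample size for~\eqref{eq:null}, jointly in the size
  and shape of the table, in $K$ and in $\eps$, up to logarithmic factors
  (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For fixed $d$ and $K$ and
  balanced tables the bounds agree up to constants, for every source. The error
  probabilities are controlled in finite samples over the whole of $\cH$,
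  including vanishing weights and coinciding components.
\item We prove a one-sided oracle inequality, valid for an arbitrary law $L$
  (Proposition~\ref{prop:agg}). It leads to an estimator of the members of $\cH$
  in a weighted $\chi^2$ distance (Theorems~\ref{thm:dom} and~\ref{thm:test}).
\item For continuous data we obtain the exact minimax rate over H\"older classes
  (Corollary~\ref{cor:holder}). For model~\eqref{eq:cont} with a uniform source
  and smoothness at most one, a single test attains the detection boundary for
  all weights $p$, up to an iterated logarithm (Corollary~\ref{cor:weight}).
\end{enumerate}

Section~\ref{sec:minimax} states the minimax bounds and
Section~\ref{sec:test} builds the test. Continuous observations are treated in
Section~\ref{sec:cont}, and Section~\ref{sec:disc} lists what remains open. The
proofs occupy Appendices~\ref{app:upper} and~\ref{app:lower}.

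\paragraph{Notation.} Outside Section~\ref{sec:cont}, the sample space is
$\cX=[k_1]\times\dots\times[k_d]$, where $[m]=\{1,\dots,m\}$ and
$k=k_1\ge\dots\ge k_d\ge2$. We put $N=k_1\cdots k_d$ and assume $1\le K\le N$.
Measures on $\cX$ are identified with functions, $U=1/N$ is the uniform law,
and $|g|=\norm g_1$ is the mass of $g\ge0$. Inequalities, $\vee$, $\wedge$ and
positive parts are pointwise, and $\log_+=(\log)_+$. We write $g_{-j}(x)$ for
the sum of $g$ over the \emph{fibre} of cells that agree with $x$ outside
coordinate $j$. For $\mu>0$,
\[
  \langle f,g\rangle_\mu=\sum_x\frac{f(x)g(x)}{\mu(x)},\qquad
  \norm f_\mu^2=\langle f,f\rangle_\mu,\qquad\text{so that}\qquad
  \norm f_1\le|\mu|^{1/2}\norm f_\mu .
\]
Total variation is $\TV(L,Q)=\frac12\norm{L-Q}_1$, and $\TV(L,\cH)$ is its
infimum over $Q\in\cH$. Unless stated otherwise, $c$ and $C$ are positive
absolute constants that may change from line to line.

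\section{The minimax sample size}\label{sec:minimax}

\subsection{Upper and lower bounds}

For a nonempty set $\cH'$ of laws on $\cX$, let $n^\ast(\cH',\eps)$ be the least
$n\ge1$ for which a test based on $n$ i.i.d.\ observations from $L$, possibly
randomised, distinguishes
\[
  L\in\cH'\qquad\text{from}\qquad\TV(L,\cH')\ge\eps
\]
with both error probabilities at most $1/4$. A majority vote over independent
runs reduces the errors to $\alpha\le1/4$ at the cost of a factor
$C\log(1/\alpha)$ in the sample size.

\begin{theorem}[Upper bound]\label{thm:upper}
For every source $F_0$, or none, every nonempty $\cH'\subseteq\cH$ and every
$\eps\in(0,1]$,
\begin{equation}\label{eq:upper}
  n^\ast(\cH',\eps)\le C\Bigl(\frac{\sqrt N}{\eps^2}
  +\frac{d\sqrt{KN}}{\eps}+\frac{d^3Kk}{\eps^2}\Bigr).
\end{equation}
\end{theorem}

Allowing a subset $\cH'$ covers further restrictions on the null, such as a
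known weight, a range for the weight, or equal marginals within each component.

If $Kk\ge N$, every law belongs to $\cH$, since a measure carried by one fibre
is a product. A lower bound therefore needs $Kk$ to be smaller than $N$.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is $c>0$ such that the following hold when $d^2Kk\le cN$ and $\eps\le c$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every source, or none,
\[
  n^\ast(\cH,\eps)\ge c\Bigl(\frac{\sqrt N}{\eps^2}+\frac{\sqrt{KN}}{\eps\log N}\Bigr).
\]
\item There is a source $F_0$, not depending on $\eps$, for which
\begin{equation}\label{eq:third}
  n^\ast(\cH,\eps)\ge \frac{c\,Kk}{\eps^2\log^3N}.
\end{equation}
\item If $K\ge3$ and $\eps\le c/\log^2N$, then~\eqref{eq:third} also holds
  without a source.
\end{enumerate}
\end{theorem}

Since $d\le\log_2N$, in cases (ii) and (iii) the two theorems agree up to a
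power of $\log N$, uniformly in the dimension.

\subsection{The three regimes}

Suppose that $d$ and $K$ are fixed and that the table is \emph{balanced},
meaning $k\le\sqrt N$; this includes all tables with equal sides. For large $N$
and $\eps\le c$ we get
\[
  n^\ast(\cH,\eps)\asymp\sqrt N/\eps^2\qquad\text{for every source, or none.}
\]
This is the cost of testing the single hypothesis $L=U$ \citep{Paninski2008}.
The unknown weights and marginals, identifiable or not, affect only the
constant.

The second term of~\eqref{eq:upper} comes from small components. About $K$
atoms, each with mass near $1/n$, produce repeated observations that imitate a
diffuse departure from the model. A rate with a similar three-term shape was
found for testing histograms by \citet{CDKL2022}.

The third term is the cost of estimating $L$ under $H_0$. It shows, for
instance, that testing whether a $k\times k$ table has nonnegative rank at most
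$K\ge3$ is as hard as estimating such a table, up to logarithms. It also shows
that contamination can change the exponent of the problem. Take $d=2$, $K=1$,
$k_2$ a large constant and $\eps$ a small one. Ordinary independence is tested
with $O(k^{2/3})$ observations, while a known source can force $ck/\log^3k$.

\begin{remark}
For $K=1$, the alternatives behind~\eqref{eq:third} have the form $wF_0$ plus a
\emph{signed} product. A contrast that only checks whether the inverted
component $(L-wF_0)/(1-w)$ factorises, as the IBM contrast does, vanishes on
them whenever $1-w$ is an admissible weight. They lie at positive distance from
$\cH$ and can be detected, but only by checking that the factors are nonnegative.
\end{remark}

\section{Domination, estimation and test statistic}\label{sec:test}

The test uses four independent samples of size $n\ge2$. Two of them give a
dominating measure, the third an estimator, and the fourth the statistic.

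\subsection{One-sided aggregation}

Let $(g_i)_{i\in I}$ be a finite family of nonnegative functions on $\cX$ with
$\sum_ig_i>0$ everywhere, and let $\pi_i>0$ satisfy $\sum_i\pi_i\le1$. We regard
$g_i$ as a candidate \emph{lower bound} for $L$; it need not approximate $L$.
For a law $\nu$, put $g_i[\nu]=(g_i\vee\nu)/|g_i\vee\nu|$. Given observations
$X_1,\dots,X_n$, start from $W_1(i)=\pi_i$ and define laws $\nu_1,\dots,\nu_n$ by
\begin{equation}\label{eq:agg}
  \nu_t=\frac{\sum_iW_t(i)\,g_i[\nu_t]}{\sum_iW_t(i)},\qquad
  W_{t+1}(i)=W_t(i)\,\frac{g_i[\nu_t](X_t)}{\nu_t(X_t)} .
\end{equation}
The first equation has a solution by Brouwer's theorem, and we choose one as a
function of $X_1,\dots,X_{t-1}$. Since $\sum_ig_i>0$, induction shows that
$\nu_t$ and $W_t$ are positive.

\begin{proposition}\label{prop:agg}
Let $X_1,\dots,X_n$ be i.i.d.\ with any law $L$, and let
$\bar\nu=n^{-1}\sum_t\nu_t$. For every $i$ such that $g_i\le L$,
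\[
  \EE\sum_xg_i(x)\log_+\frac{g_i(x)}{e\,\bar\nu(x)}\le\frac{\log(1/\pi_i)}n .
\]
\end{proposition}

The averaging over $t$ is that of the progressive mixture rule
\citep{YangBarron1999}. Letting a candidate copy the aggregate where it has
nothing to add is the device of specialist experts
\citep{FSSW1997,ChernovVovk2009}. Here the region where a candidate is active
depends on the aggregate itself, and the bound contains no approximation term.

\subsection{A dominating measure}

In the first two samples, replace each coordinate of each observation,
independently with probability $1/d$, by a uniform symbol. With $\widehat L$ the
empirical law of the first perturbed sample, set
\[
  \nu^\circ=U+\frac1d\sum_{j=1}^d\frac{\widehat L_{-j}}{k_j},\qquad |\nu^\circ|=2 .
\]
Let $\Lambda=2dk+N/n$ and let $\cB$ be the set of powers of two in $[2,2dk]$. A
candidate is indexed by a resolution $b\in\cB$ and by integers $0\le z_r\le KN$
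and $0\le z_{r,j}(a)\le2db$, for $r\in[K]$, $j\in[d]$, $a\in[k_j]$. The
candidate and its weight are
\begin{equation}\label{eq:cand}
  g=\sum_{r=1}^K\frac{z_r}{KN}\bigotimes_{j=1}^d\frac{z_{r,j}}{2db},\qquad
  \pi=\frac{1}{\#\cB\,(KN+1)^K}\prod_{r,j,a}\pi_b\bigl(z_{r,j}(a)\bigr),
\end{equation}
where $\pi_b(0)=1-q_b$, $\pi_b(z)=q_b/(z(z+1))$ for $z\ge1$, and
$q_b=b^2/(2\Lambda^2)$. Let $\bar\nu$ be the aggregate of
Proposition~\ref{prop:agg} for this family and the second perturbed sample, and
define
\[
  \hmu=F_0+128\,(\nu^\circ+\bar\nu).
\]
For all data, $\hmu\ge U$ and $|\hmu|\le400$.

\begin{theorem}[Domination]\label{thm:dom}
For every $L\in\cH$,
\[
  \EE\norm{(L-\hmu)_+}_{\hmu}^2\le C\Bigl(\frac{d^3Kk}n+\frac{d^2KN}{n^2}\Bigr).
\]
\end{theorem}

The two estimated parts of $\hmu$ complement each other. Ignore factors of $d$,
and consider the cells whose smallest share of a fibre is about $1/b$, shares
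being computed for the unknown part of $L$. There $\nu^\circ$ underestimates
that part by a factor of at most about $\Lambda/b$. On the same cells it is
described by about $Kb$ numbers, so $\bar\nu$ misses a mass of only about
$Kb/n$. The product $K\Lambda/n$ does not depend on $b$. The weights
in~\eqref{eq:cand} are chosen so that summing over $b$ costs no logarithm.

\subsection{The estimator and the test}

Let $\delta^2=C_1(d^3Kk/n+d^2KN/n^2)$, with $C_1$ a large absolute constant. Let
$\mathcal N$ be a maximal $\delta$-separated subset, for $\norm\cdot_{\hmu}$, of
$\{Q\in\cH:\norm{(Q-\hmu)_+}_{\hmu}\le\delta\}$. Using the third sample, let
$\hQ$ minimise
\[
  \Gamma(f)=\norm f_{\hmu}^2-\frac2n\sum_{i=1}^n\frac{f(X_i)}{\hmu(X_i)}
  \qquad\text{over }f\in\{Q\wedge\hmu:Q\in\mathcal N\},
\]
with $\hQ=0$ if $\mathcal N$ is empty. Thus $0\le\hQ\le\hmu$ always. With the
fourth sample, and $\mathsf e_x$ the unit mass at $x$, compute
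\[
  \mathsf T_n=\frac1{n(n-1)}\sum_{i\ne i'}
  \langle\mathsf e_{X_i}-\hQ,\ \mathsf e_{X_{i'}}-\hQ\rangle_{\hmu}.
\]
Following the scheme of \citet{ADK2015}, we
\begin{equation}\label{eq:rule}
  \text{reject }\cH'\quad\iff\quad
  \inf_{Q\in\cH'}\norm{\hQ-Q}_1>\eps\quad\text{or}\quad\mathsf T_n>\eps^2/800 .
\end{equation}

\begin{theorem}\label{thm:test}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $L\in\cH$, $\norm{\hQ-L}_{\hmu}\le9\delta$ with probability at
  least $0.9$.
\item If $n$ is at least the right-hand side of~\eqref{eq:upper}, with $C$ large
  enough, both error probabilities of~\eqref{eq:rule} are at most $0.2$.
\end{enumerate}
\end{theorem}

Part (ii) implies Theorem~\ref{thm:upper}.

\section{Continuous observations}\label{sec:cont}

Let now $\cH$ be the model~\eqref{eq:null} on $[0,1]^d$. Fix $s>0$ and $R>1$,
and let $l=\lceil s\rceil$. Denote by $\Sigma$ the set of laws whose density has
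all derivatives of order less than $l$ bounded by $R$, those of order $l-1$
being $(s-l+1)$-H\"older with constant $R$. In this section, constants may
depend on $d$, $K$, $s$, $R$ and the level.

\begin{corollary}[H\"older classes]\label{cor:holder}
For every source, or none, and $\eps\le c$, the minimax sample size for testing
$L\in\cH\cap\Sigma$ against $\{L\in\Sigma:\TV(L,\cH\cap\Sigma)\ge\eps\}$ lies
between two constant multiples of $\eps^{-2-d/(2s)}$. Equivalently, the minimax
separation rate is $n^{-2s/(4s+d)}$.
\end{corollary}

This is the rate for a simple null hypothesis \citep{Ingster1987,APS2018}.

We return to~\eqref{eq:cont}, with $K=1$. The representations of $L$ with
another weight have to be taken into account. Writing that weight as $\lambda p$
gives
\begin{equation}\label{eq:dep}
  \frac{\TV(L,\cH)}p=\inf\bigl\{\TV\bigl(F,\lambda H+(1-\lambda)F_0\bigr):
  H\text{ a product law},\ 0\le\lambda\le1/p\bigr\}.
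\end{equation}
So~\eqref{eq:dep} measures the dependence of $F$ that a change of weight cannot
absorb. The next result concerns a uniform source, as in the gene expression
studies of \citet{LMV2026}.

\begin{corollary}[Small weights]\label{cor:weight}
Let $F_0$ be uniform, $s\le1$ and $\alpha\le1/4$. For each $n$ there is a test,
depending only on $n$, $d$ and $\alpha$, with level $\alpha$ on the whole of
$\cH$ and the following property. For all $p\in(0,1]$ and $\rho\le c$, its power
is at least $1-\alpha$ at every $L=(1-p)F_0+pF$ with $F\in\Sigma$ and
$\TV(L,\cH)\ge p\rho$, provided that
\[
  np^2\ge C\rho^{-2-d/(2s)}\log\log(1/\rho).
\]
If $np^2\le c\rho^{-2-d/(2s)}$, no test achieves these error bounds, even when
$p$ is known.
\end{corollary}

In particular, a fixed small amount of dependence can be detected uniformly
once $np^2$ is large, and not when it is small. Under these assumptions the
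number $np$ of observations drawn from $F$ overstates the available information.

\section{Discussion}\label{sec:disc}

Weak identification is no obstacle to testing~\eqref{eq:null} at the optimal
rate, because the test never needs to recover a weight or a component. Our
procedure establishes a statistical limit and is not meant for direct use: it
searches exponentially large families, and its constants are not optimised. We
do not know whether the rate can be attained in polynomial time.

The exact powers of $\log N$ and $d$ in the last two terms of~\eqref{eq:upper}
remain open. So does the case $K=2$ without a source in unbalanced tables, which
Theorem~\ref{thm:lower}(iii) does not cover. Finally, we have assumed that $F_0$
is known exactly. When it is known through a sample, the results of
\citet{AKR2019} suggest that a term of order $N^{2/3}/\eps^{4/3}$ appears.

\appendix
\section{Proofs of the upper bounds}\label{app:upper}

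\subsection{Two auxiliary lemmas}

Let $\cC=\{tQ:t\ge0,\ Q\in\cH\}$. Absorbing each weight $w_r$, $r\ge1$, into one
factor shows that $\cC$ lies in the image of a polynomial map of degree $d$ in
$1+K\sum_jk_j\le2dKk$ variables. We use Warren's theorem in the following form
\citep[see][Corollary~2.1]{Warren1968,GoldbergJerrum1995}:
\begin{quote}
if $M\ge D\ge1$, then $M$ real polynomials of degree at most $d$ in $D$
variables take at most $(8edM/D)^D$ sign vectors in $\{-1,0,1\}^M$.
\end{quote}

\begin{lemma}[Packing]\label{lem:pack}
Equip $\R^N$ with any Euclidean norm, and let $0<\delta\le t$. A
$\delta$-separated set contained in a ball of radius $t$, and in the image of a
polynomial map of degree at most $d$ in $D$ variables, has at most
$(Cdt/\delta)^{2D}$ points.
\end{lemma}

\begin{proof}
We use the random separation argument of \citet{Dudley1978}. After an affine
change of coordinates, the norm is the standard one and the ball is centred at
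$0$. Take $J\ge e^D$ points of the set; if there are fewer we are done. For two
of them, $P$ and $P'$, the distance from $(P',t)$ to the line spanned by $(P,t)$
in $\R^{N+1}$ is at least $\delta/\sqrt2$. The angle between these vectors is
thus at least $\delta/(2t)$, and a standard Gaussian linear form gives them
opposite signs with probability at least $\theta=\delta/(2\pi t)$. By a union
bound, some $M=\lceil2\theta^{-1}\log J\rceil\ge D$ linear forms separate all
pairs. With $h=D^{-1}\log J$, Warren's theorem gives $e^h\le24edh/\theta$. As
$h\le e^{h/2}$, we obtain $J\le(24ed/\theta)^{2D}$.
\end{proof}

\begin{lemma}[Random signs]\label{lem:sign}
There is $c_0>0$ with the following property. Let $P_1,\dots,P_M$ be polynomials
of degree at most $d$ in $D\ge0$ variables, with $dD\le c_0M$. Let
$\xi_1,\dots,\xi_M$ be independent, each equal to $1$ and to $-1$ with
probability at least $1/20$. With probability at least $1-e^{-M/320}$, for every
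$\theta\in\R^D$ at least $M/40$ indices satisfy $|\xi_i|=1$ and
$\xi_iP_i(\theta)\le0$.
\end{lemma}

\begin{proof}
For a fixed sign vector, Chernoff's inequality bounds the failure probability by
$e^{-M/160}$. The logarithm of the number of sign vectors is at most
$(c_0M/d)\log(8ed^2/c_0)$, which is less than $M/320$ for small $c_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:agg}}

By~\eqref{eq:agg}, $\sum_iW_t(i)$ does not depend on $t$. Hence $W_{n+1}(i)\le1$,
that is,
\[
  \sum_{t=1}^n\log\frac{g_i[\nu_t](X_t)}{\nu_t(X_t)}\le\log\frac1{\pi_i}.
\]
Write $g=g_i\le L$ and $\nu=\nu_t$. Given the past, the $t$-th term has mean
\[
  \sum_xL\log_+\frac g\nu-\log\bigl(1+|(g-\nu)_+|\bigr)
  \ge\sum_{x:g>\nu}\Bigl(g\log\frac g\nu-g+\nu\Bigr)
  \ge\sum_xg\log_+\frac g{e\nu}.
\]
The last step holds because each summand in the middle is nonnegative and at
least $g\log(g/(e\nu))$. Take expectations, divide by $n$, and use the convexity
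of $\nu\mapsto\log_+(g/(e\nu))$. \qed

\subsection{Proof of Theorem~\ref{thm:dom}}

Write $L$ as in~\eqref{eq:null}. We may assume $w_0<1$, since otherwise
$L\le\hmu$. Put
\[
  f_{r,j}=\Bigl(1-\frac1d\Bigr)F_{r,j}+\frac1{dk_j},\qquad
  S=\sum_{r=1}^Kw_r\bigotimes_jf_{r,j}>0 .
\]
The law $L'$ of a perturbed observation satisfies $L'\ge S$. Since
$(1-1/d)^d\ge1/4$, we also have $L\le F_0+4S$.

\emph{Step 1: layers.} Let $\sigma=S/\max_jS_{-j}$. As $f_{r,j}\ge1/(dk)$, we
have $1/(dk)\le\sigma\le1$. The sets $E_b=\{1/b<\sigma\le2/b\}$, $b\in\cB$,
therefore partition $\cX$. Fix $x$ and $j$. The count $Z=n\widehat L_{-j}(x)$ is
binomial with parameters $n$ and $L'_{-j}(x)\ge S_{-j}(x)$, so
$\EE(1+Z)^{-1}\le1/(nS_{-j}(x))$. Moreover
$\nu^\circ(x)\ge1/N+Z/(dkn)\ge(1+Z)/(n\Lambda)$. Choosing the best $j$,
\begin{equation}\label{eq:ratio}
  \EE\frac{S(x)}{\nu^\circ(x)}\le\Lambda\sigma(x)\le\frac{2\Lambda}b,\qquad x\in E_b .
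\end{equation}

\emph{Step 2: rounding.} Let $g_b$ be the candidate~\eqref{eq:cand} with
$z_r=\lfloor KNw_r\rfloor$ and $z_{r,j}=\lfloor2dbf_{r,j}\rfloor$. Then
$g_b\le S\le L'$. Rounding the factors one at a time loses at most
$(2db)^{-1}\sum_jS_{-j}$, and rounding the weights loses at most $K/(KN)=U$. On
$E_b$ we have $\sum_jS_{-j}\le dbS$, and so
\begin{equation}\label{eq:round}
  S\le2g_b+2U\qquad\text{on }E_b .
\end{equation}

\emph{Step 3: the weights of the candidates.} Let $e^{-\ell_b}$ be the weight of
$g_b$, and let $\tau_b=\log(e\Lambda/b)\ge1$. We claim that
\begin{equation}\label{eq:code}
  \sum_{b\in\cB}\frac{\ell_b}{b\tau_b}\le CKd^2 .
\end{equation}
We split $\ell_b$ into three parts.

The prefactor in~\eqref{eq:cand} contributes at most $4Kd\log\Lambda$, because
$K\le N\le k^d$. Since $\log\Lambda\le\tau_b+\log b$, its share
of~\eqref{eq:code} is at most $4Kd\sum_b(1+\log b)/b\le CKd$.

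An entry with $z_{r,j}(a)=0$ contributes $-\log(1-q_b)\le b^2/\Lambda^2$. There
are at most $Kdk\le Kd\Lambda$ entries, so their share is at most
$Kd\sum_bb/\Lambda\le2Kd$.

An entry with value $f=f_{r,j}(a)$ has $z_{r,j}(a)\ge1$ only if $2dbf\ge1$, and
it then contributes at most $2\tau_b+2\log(2dbf)$. As $b$ runs over powers of
two, its share is at most
\[
  4df\sum_{b:\,2dbf\ge1}\frac{1+\log(2dbf)}{2dbf}\le Cdf .
\]
The values $f$ sum to $Kd$, which proves~\eqref{eq:code}.

\emph{Step 4: conclusion.} Let $A=\{S>32(\bar\nu+U)\}$. Outside $A$ we have
$L\le F_0+4S\le\hmu$, and everywhere $(L-\hmu)_+\le4S$. Hence
\begin{equation}\label{eq:exc}
  \norm{(L-\hmu)_+}_{\hmu}^2\le\sum_{x\in A}\frac{S^2}{\nu^\circ+\bar\nu}.
\end{equation}
On $A\cap E_b$, \eqref{eq:round} gives $S\le4g_b$, so that
$h:=g_b/(e\bar\nu)>8/e>e$ and $S/\bar\nu\le4eh$. The measure $\nu^\circ$ is
independent of $\bar\nu$, which determines $A$. By~\eqref{eq:ratio}, on
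$A\cap E_b$,
\[
  \EE\Bigl[\frac S{\nu^\circ+\bar\nu}\Bigm|\bar\nu\Bigr]
  \le4e\min\Bigl(h,\frac{e\Lambda}b\Bigr)\le\frac{4e^2\Lambda}{b\tau_b}\log h,
\]
where we used that $u/\log u$ increases on $[e,\infty)$. Multiply by
$S\le4g_b$, sum over $x$, and apply Proposition~\ref{prop:agg} to $g_b\le L'$.
The expectation of~\eqref{eq:exc} is at most
\[
  \frac{16e^2\Lambda}n\sum_{b\in\cB}\frac{\ell_b}{b\tau_b}\le\frac{CKd^2\Lambda}n,
\]
which is the stated bound. \qed

\subsection{Proof of Theorem~\ref{thm:test}}

Write $\mu=\hmu$ and $\norm\cdot=\norm\cdot_\mu$.

(i) This is a local entropy argument in the manner of \citet{Birge1983}. By
Theorem~\ref{thm:dom} and Markov's inequality, $\norm{(L-\mu)_+}\le\delta$ with
probability at least $0.95$ if $C_1$ is large. Condition on such a $\mu$. Some
$Q_0\in\mathcal N$ satisfies $\norm{Q_0-L}\le\delta$. For $Q\in\mathcal N$ put
$\bar Q=Q\wedge\mu$, so that $\norm{Q-\bar Q}\le\delta$. If
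$t=\norm{Q-L}\ge8\delta$, then
\[
  \EE\bigl[\Gamma(\bar Q)-\Gamma(\bar Q_0)\bigr]
  =\norm{\bar Q-L}^2-\norm{\bar Q_0-L}^2\ge(t-\delta)^2-4\delta^2\ge t^2/2 .
\]
The random part of this difference is $-2n^{-1}\sum_if(X_i)$, with
$f=(\bar Q-\bar Q_0)/\mu$. We have $|f|\le1$ and
$\norm{\bar Q-\bar Q_0}\le\norm{Q-Q_0}\le t+\delta$, hence
\[
  \sum_xLf^2\le\sum_x\mu f^2+\sum_x(L-\mu)_+|f|\le(t+\delta)^2+\delta(t+\delta)\le2t^2 .
\]
Bernstein's inequality gives
$\PP\{\Gamma(\bar Q)\le\Gamma(\bar Q_0)\}\le e^{-cnt^2}$. Apply
Lemma~\ref{lem:pack} to each shell $2^i\delta\le t<2^{i+1}\delta$. The
probability that some $Q$ with $t\ge8\delta$ is selected is at most
\[
  \sum_{i\ge3}(Cd2^i)^{4dKk}\exp(-c4^in\delta^2)\le0.05,
\]
since $n\delta^2\ge C_1d^3Kk$ and $C_1$ is large. Otherwise
$\norm{\hQ-L}\le9\delta$.

(ii) Let $L$ be any law, and condition on the first three samples. Put $h=L-\hQ$,
$\Delta=\norm h$ and $\theta=\sqrt N/n$. Then $\EE\mathsf T_n=\Delta^2$. From
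$\hQ\le\mu$ and $\mu\ge1/N$ we get $L\le\mu+|h|$ and
$\sum_xh^2/\mu^2\le N\Delta^2$; in particular $|h|/\mu\le\sqrt N\Delta$.
Hoeffding's decomposition of the $U$-statistic yields
\[
  \operatorname{Var}\mathsf T_n\le\frac4n\sum_x\frac{Lh^2}{\mu^2}
  +\frac4{n^2}\sum_x\frac{L^2}{\mu^2}
  \le4\theta(\Delta^2+\Delta^3)+8\theta^2(1+\Delta^2).
\]
Let $\gamma=\eps/20\le1$. By the assumption on $n$, we may take
$\theta/\gamma^2$ and $\delta/\gamma$ as small as we wish. Chebyshev's
inequality then gives, with probability at least $0.9$,
\begin{equation}\label{eq:cheb}
  |\mathsf T_n-\Delta^2|\le\tfrac14\max(\Delta,\gamma)^2 .
\end{equation}
If $L\in\cH'$, then $\Delta\le9\delta\le\gamma/2$ with probability at least
$0.9$. In that case $\norm h_1\le20\Delta\le\eps$, and~\eqref{eq:cheb} gives
$\mathsf T_n\le\gamma^2/2=\eps^2/800$, so the test accepts. If
$\TV(L,\cH')\ge\eps$ and the first condition in~\eqref{eq:rule} fails, then
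$\norm h_1\ge\eps$. Hence $\Delta\ge\gamma$, and~\eqref{eq:cheb} gives
$\mathsf T_n\ge3\gamma^2/4$, so the test rejects. \qed

\subsection{Upper bounds in Corollaries~\ref{cor:holder} and~\ref{cor:weight}}

Cut $[0,1]^d$ into $k^d$ equal cells. Binning maps $\cH$ into the discrete model
with the binned source, for which~\eqref{eq:upper} is at most $Ck^{d/2}/\eps^2$.

\emph{Corollary~\ref{cor:holder}.} We use the $L^1$ form of an approximation
argument from \citet{Ingster1987} and \citet{APS2018}. Let $k$ be a multiple of
$l$, and let $h$ be the difference of two densities in $\Sigma$. Group the cells
into cubes of $l^d$ cells. On each cube, $h$ is uniformly within $Ck^{-s}$ of a
polynomial of degree less than $l$. Such a polynomial is determined by its
integrals over the $l^d$ cells: in one variable, $l$ vanishing integrals force
$l$ roots, and the general case follows by tensorisation. Equivalence of norms
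and scaling give
\[
  \int|h|\le C\sum_{\text{cells }B}\Bigl|\int_Bh\Bigr|+Ck^{-s}.
\]
For a suitable $k\asymp\eps^{-1/s}$, each binned alternative is thus at distance
at least $c\eps$ from the binned image $\cH'$ of $\cH\cap\Sigma$. Apply
Theorem~\ref{thm:upper} to $\cH'$.

\emph{Corollary~\ref{cor:weight}.} For $i\ge1$ let
$\eps_i^2=C2^{id/2}\log(i+1)/n$. If $\eps_i\le1$, Theorem~\ref{thm:upper} and a
majority vote give a test of the discrete model with $k=2^i$, at distance
$\eps_i$, with errors at most $\alpha/(2i^2)$. Reject if one of these tests
rejects. The level is at most $\alpha$. Now let $L$ be an alternative. Its
piecewise constant version is within $Cp2^{-is}$ of $L$; take the least $i$ for
which this bound is at most $p\rho/2$. Since $F_0$ is uniform, any member of the
discrete model, spread uniformly within the cells, belongs to $\cH$. So the
binned $L$ is at distance at least $p\rho/2$ from the discrete model. The
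condition on $np^2$ ensures $\eps_i\le p\rho/2$. \qed

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Poisson tables and matched moments}

\begin{lemma}\label{lem:red}
Let $Y_0,Y_1$ be random nonnegative functions on $\cX$, with masses always at
least $n_0$. Suppose that each of the events
\[
  Y_0\in\cC,\qquad\qquad\inf_{Q\in\cC}\norm{Y_1-Q}_1\ge2\eps|Y_1|
\]
has probability at least $0.95$. Suppose also that the tables of conditionally
independent Poisson counts with means $Y_0$ and $Y_1$ have laws within $0.1$ in
total variation. Then $n^\ast(\cH,\eps)\ge n_0/100$.
\end{lemma}

\begin{proof}
Otherwise $n_0>100$, and by Chebyshev's inequality each table contains at least
$n^\ast$ points with probability at least $0.98$. Given $Y_i$ and their number,
the points in random order are i.i.d.\ from $Y_i/|Y_i|$. A test applied to the
first $n^\ast$ of them distinguishes the tables with total error at most
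$2(0.25+0.05+0.02)<0.9$, a contradiction.
\end{proof}

Matching the moments of Poisson means is a standard technique
\citep{WuYang2016}. Priors of the two kinds needed below were used for
histograms by \citet{CDKL2022}, and for testing pointwise lower bounds by
\citet{AGPRY2019}. One explicit pair serves both purposes.

\begin{lemma}\label{lem:mom}
Let $m\ge1$ be an integer and $0<a\le1/2$. There are random variables $Z_0,Z_1$
in $[-1,m^2/a]$ such that
\[
  Z_0\ge0,\quad\PP(Z_0\ne0)\le3a^2,\quad\PP(Z_1=1)\wedge\PP(Z_1=-1)\ge\tfrac1{10},
  \quad\EE Z_1\le3,
\]
and such that, for $0<\eta\le1/2$, the mixtures $\EE\Poi(\lambda(1+\eta Z_i))$,
$i=0,1$, are within $2^{-m}$ in total variation whenever
\[
  \lambda\le\lambda_a:=\frac1{8e}\max\Bigl(\frac a{\eta m},\frac{a^2}{\eta^2m^3}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $P(t)=t(t^2-a^2)\prod_{i=1}^m(1-t/i^2)$, and give each root $t$ the signed
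mass $\omega(t)=a^2/P'(t)$. By Lagrange interpolation, $\omega$ annihilates all
polynomials of degree at most $m+1$. Direct computation gives $\omega(0)=-1$,
$\omega(\pm a)\ge\frac12e^{-\pi^2/12}>0.2$ and
\[
  |\omega(i^2)|=\frac{2a^2\,m!^2}{(i^4-a^2)\,(m-i)!\,(m+i)!}\le\frac{8a^2}{3i^4}.
\]
The negative and positive parts of $\omega$ have a common mass in $[1,1+3a^2]$.
Normalise them, and take them as the laws of $aZ_0$ and $aZ_1$. The listed
properties follow, using $\EE Z_1=\EE Z_0$.

The $m$-th derivative of $u\mapsto\Poi(u)\in\ell_1$ is an $m$-fold difference of
$\Poi(u)$, so its norm is at most $2^m$. It is also at most $(m!/u^m)^{1/2}$, by
the Cauchy--Schwarz inequality and differentiation of
\begin{equation}\label{eq:poi}
  \sum_z\frac{\Poi(u+h)(z)\,\Poi(u+h')(z)}{\Poi(u)(z)}=e^{hh'/u}.
\end{equation}
Our means are at least $\lambda/2$ and within $H=\lambda\eta m^2/a$ of
$\lambda$. Expand at $\lambda$ to order $m-1$. The polynomial parts cancel, and
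the total variation is at most
$\min\{(2eH/m)^m,(2eH^2/(m\lambda))^{m/2}\}\le2^{-m}$.
\end{proof}

In the proof of Theorem~\ref{thm:lower} we take $m=\lceil\log_2(10N)\rceil$, so
that $N2^{-m}\le0.1$, and $\eta=C_2\eps\le1/2$ with $C_2$ a large absolute
constant. It is then enough to show that $Y_1$ is at distance at least
$c\eta|Y_1|$ from $\cC$. The assumption $d^2Kk\le cN$ lets us suppose that $N$ is
large, and lets us apply Lemma~\ref{lem:sign} with $D\le2dKk$ and $M\ge N/2$.

\subsection{Proof of Theorem~\ref{thm:lower}(i)--(ii)}

(i) First take $Y_0=\lambda$ and $Y_1(x)=\lambda(1+\eta\xi_x)$, with independent
uniform signs, as in \citet{Paninski2008}. Apply Lemma~\ref{lem:sign} to the
polynomials $Q(x)-\lambda$, $Q\in\cC$. With probability at least $0.99$, $Y_1$
is at distance at least $N\lambda\eta/40$ from $\cC$. By~\eqref{eq:poi}, the
$\chi^2$ divergence between the tables is $\cosh(\lambda\eta^2)^N-1$, which is
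below $0.01$ for $\lambda=0.1/(\eta^2\sqrt N)$. Lemma~\ref{lem:red} gives
$n^\ast\ge c\sqrt N/\eps^2$.

For $K\ge2$, take $a^2=(K-1)/(100N)$, $\lambda=\lambda_a$ and
$Y_i(x)=\lambda(1+\eta Z_i(x))$, with independent copies of $Z_i$. By Markov's
inequality, with probability at least $0.97$ the function $Y_0$ is a constant
plus at most $K-1$ atoms, and so lies in $\cC$. With probability at least
$0.98$, we have $|Y_1|\le300N\lambda$ and, by Lemma~\ref{lem:sign}, the distance
from $Y_1$ to $\cC$ is at least $N\lambda\eta/40$. Both masses are at least
$N\lambda/2$. Lemmas~\ref{lem:red} and~\ref{lem:mom} give
\begin{equation}\label{eq:sparse}
  n^\ast\ge c\max\Bigl(\frac{\sqrt{KN}}{\eps\log N},\ \frac K{\eps^2\log^3N}\Bigr).
\end{equation}
For $K=1$, \eqref{eq:sparse} follows from the first bound.

(ii) By (i) we may suppose that $Kk$ is large. Let $\cX_1$ be a union of $K$
fibres in the first direction, and let $\cX_2$ be its complement. Apply
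Lemma~\ref{lem:sign}, with uniform signs, to the polynomials $S(x)-1/2$,
$x\in\cX_2$, where $S$ is a sum of $K$ products. It provides a set
$\Omega\subset\cX_2$ whose indicator is at distance at least $\#\cX_2/80$, on
$\cX_2$, from every such $S$. In particular $\Omega$ is nonempty. By scaling, the
uniform law $U_\Omega$ is at distance at least $1/80$ from every $S$ on $\cX_2$.
With $a=1/2$ and $\lambda=\lambda_{1/2}$, put
\[
  F_0=\tfrac12(U_{\cX_1}+U_\Omega),\qquad
  Y_i(x)=2Kk\lambda F_0(x)+\lambda\eta Z_i(x)\mathbf 1\{x\in\cX_1\}.
\]
Then $Y_0\in\cC$ and $|Y_i|\ge Kk\lambda$. With probability at least $0.98$, we
have $|Y_1|\le CKk\lambda$ and $Z_1(x)=-1$ on at least $Kk/20$ cells of $\cX_1$.
Consider $Q=2wKk\lambda F_0+S\in\cC$. If $w\ge1-\eta/2$, then $Q$ exceeds $Y_1$
by at least $\lambda\eta/2$ on each of those cells, because $S\ge0$. If
$w<1-\eta/2$, the distance on $\cX_2$ is at least $(1-w)Kk\lambda/80$. In both
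cases $\norm{Y_1-Q}_1\ge Kk\lambda\eta/160$, and Lemmas~\ref{lem:red}
and~\ref{lem:mom} give~\eqref{eq:third}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}

By (i) and~\eqref{eq:sparse}, we may suppose that $k\ge6$ and that $Kk$ is
large. Take $a=1/2$. The assumption on $\eps$ makes $\eta m^2$ small, so that
$|\eta Z_i|\le1$ and $\eta d^2$ is small. Call $x_1$ the row of a cell and
$(x_2,\dots,x_d)$ its column. Heavy rows will fix the shapes of the components,
and so play the part of the source. The local pattern comes from the classical
$4\times4$ matrix of rank three and nonnegative rank four
\citep{CohenRothblum1993}.

\emph{Step 1: blocks and colours.} If $d=2$, cut $[k_2]$ into groups of four. If
$d\ge3$, cut $[k_2]$ and $[k_3]$ into pairs and the later alphabets into
singletons. A last incomplete group is allowed. A \emph{block} is a product of
groups, and at least $N/(9k)$ blocks are complete, that is, have four columns.
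Number the groups in each coordinate consecutively, and colour a block by the
sum of its numbers modulo $k$. Blocks that differ in exactly one coordinate have
different colours. For every product law $u$ on the columns and every colour
$\kappa$,
\begin{equation}\label{eq:colour}
  1-\max_{\text{blocks }g}u(g)\le8\,u(\text{colour}\ne\kappa).
\end{equation}
To see this, let $q_j$ be the probability that two independent draws from $u$
lie in different groups in coordinate $j$, and let $q=\sum_jq_j$. The left side
is at most $1-\sum_gu(g)^2\le q\wedge1$. Draw a column from $u$ and redraw each
coordinate independently with probability $\tau=1\wedge(2q)^{-1}$. Both columns
have law $u$. Their blocks differ in exactly one coordinate with probability at
least $\tau q(1-\tau q)\ge(q\wedge1)/4$, and then one of the two colours is not
$\kappa$. This proves~\eqref{eq:colour}.

\emph{Step 2: the two priors.} Keep the $\lfloor k/6\rfloor$ colours with the
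most complete blocks. Together they have at least $N/(108k)\ge K$ of them.
Reserve three \emph{anchor rows} for each kept colour. The other rows, at least
$k/2$ in number, are \emph{test rows}. Among the complete blocks with kept
colours, choose $\lfloor K/3\rfloor$ main blocks and $K-3\lfloor K/3\rfloor$
auxiliary blocks. Order the columns of each so that
\[
  v_1=(1,1,0,0),\qquad v_2=(0,1,1,0),\qquad v_3=(0,0,1,1),
\]
extended by zero, are products. A main block has the three \emph{generators}
$v_1,v_2,v_3$, and an auxiliary block has only $v_1$. There are $K$ generators
in all.

Define a table $Y$ as follows. For each chosen block and each of its generators
$v_s$, put $kv_s$ in the $s$-th anchor row of its colour. In test row $i$ and
main block $g$, put
\[
  \zeta_{ig}(v_1+v_3+\eta Z_{ig}v_2)=\zeta_{ig}\,(1,\,1+\eta Z_{ig},\,1+\eta Z_{ig},\,1),
\]
where the $\zeta_{ig}$ are Bernoulli$(1/2)$ and all variables are independent.
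The other entries are zero. Then $2Kk\le|Y|\le CKk$, and the columns of each
block carry mass at most $12k$.

Let $Y_0$ and $Y_1$ be $\frac12\lambda_{1/2}Y$, with the $Z_{ig}$ distributed as
$Z_0$ and $Z_1$ respectively. Then $Y_0\in\cC$, with one component per
generator. Given $\zeta_{ig}=1$, the sum of the two middle Poisson counts is
sufficient for $Z_{ig}$, and it has mean $\lambda_{1/2}(1+\eta Z_{ig})$. By
Lemma~\ref{lem:mom} the two tables are within $0.1$.

It remains to show that, under $Z_1$, with probability at least $0.95$ no
$Q\in\cC$ satisfies
\begin{equation}\label{eq:close}
  \norm{Y-Q}_1\le\beta Kk,\qquad\beta=c'\eta,
\end{equation}
where $c'$ is a small absolute constant. Suppose that~\eqref{eq:close} holds,
and write $Q=\sum_{r=1}^Kf_r\otimes u_r$, with $f_r\ge0$ a function of the row
and $u_r$ a product law on the columns.

\emph{Step 3: the anchors determine most components.} Attach each $r$ to a block
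$g_r$ maximising $u_r(g)$. For a chosen block $g$, whose generator $v_s$ lies in
anchor row $i_s$, let $A=(f_r(i_s)/k)$ be the matrix indexed by its generators
$s$ and its attached components $r$. Put
\[
  e_g=\sum_s\Bigl\lVert v_s-\sum_{r:g_r=g}A_{sr}u_r\Bigr\rVert_1
  +\frac1k\norm{(Y-Q)\mathbf 1_g}_1,
\]
where $\mathbf 1_g$ restricts to the columns of $g$. In an anchor row $i$, $Y$
vanishes outside one colour. So~\eqref{eq:colour} bounds
$\sum_rf_r(i)(1-u_r(g_r))$, the mass that components place outside their own
blocks, by $8$ times the error in that row. This mass is counted at most twice
in $k\sum_ge_g$, once where it leaves and once where it lands. Therefore
$\sum_ge_g\le18\beta K$.

Suppose that $e_g\le c_1$, a small absolute constant. For every vector $z$,
\[
  \norm z_\infty\le\Bigl\lVert\sum_sz_sv_s\Bigr\rVert_1
  \le\norm{z^\top A}_1+e_g\norm z_\infty .
\]
Hence $A$ has at least as many columns as rows. Call $g$ \emph{good} if
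$e_g\le c_1$ and $A$ is square. Then $A^{-1}$ has bounded entries and those of
$A$ lie in $[0,3]$. Expanding $\det A$ gives a bijection $s\mapsto r(s)$ with
$A_{s,r(s)}\ge c$. By nonnegativity, $u_{r(s)}$ has mass at most $Ce_g$ outside
the support of $v_s$. The alternating sum $y_1-y_2+y_3-y_4$ over the block
vanishes on the generators. Applying $A^{-1}$, it is at most $Ce_g$ in absolute
value on $u_{r(s)}$. So the two entries of $u_{r(s)}$ on the support of $v_s$
differ by at most $Ce_g$, and
\begin{equation}\label{eq:rigid}
  \norm{u_{r(s)}-v_s/2}_1\le Ce_g .
\end{equation}

Let $B\le18\beta K/c_1$ be the number of chosen blocks with $e_g>c_1$. The other
chosen blocks have at least $K-3B$ generators, and each has at least as many
components as generators. So at most $3B$ of them have a surplus. Thus at most
$4B$ chosen blocks are not good, and at most $12B$ components are not attached
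to a good block. Call these components \emph{spare}.

If $r$ is attached to a good block $g$, then $u_r(g)\ge1/2$ by~\eqref{eq:rigid},
so $|f_r|\le2(12k+ke_g)\le Ck$. Replace each such $u_r$ by the corresponding
$v_s/2$. By~\eqref{eq:close} and~\eqref{eq:rigid}, the resulting table $Q'$
satisfies
\begin{equation}\label{eq:close2}
  \norm{Y-Q'}_1\le C\beta Kk .
\end{equation}

\emph{Step 4: the spare components cannot fit the test rows.} For a test row $i$
and a main block $g$, let $W_{ig}=\sum_{r\text{ spare}}f_r(i)u_r(g)$. Put
$\xi_{ig}=-1$ if $\zeta_{ig}=0$, put $\xi_{ig}=1$ if $\zeta_{ig}=1$ and
$Z_{ig}=-1$, and put $\xi_{ig}=0$ otherwise.

If $g$ is good, the four entries $y$ of $Q'$ at $(i,g)$ are a nonnegative
combination of $v_1,v_2,v_3$ plus a nonnegative vector of mass $W_{ig}$. Hence
$|y|\ge W_{ig}$ and $y_1-y_2\le W_{ig}$. The error at $(i,g)$ is therefore at
least $W_{ig}$ when $\xi_{ig}=-1$, and at least $\eta-W_{ig}$ when $\xi_{ig}=1$.
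It is at least $\eta/2$ whenever
\begin{equation}\label{eq:wrong}
  |\xi_{ig}|=1\qquad\text{and}\qquad\xi_{ig}(W_{ig}-\eta/2)\le0 .
\end{equation}
There are $M\ge Kk/10$ pairs $(i,g)$. Pad the spare components with zeros to a
fixed number $\lfloor C\beta K\rfloor$. The $W_{ig}-\eta/2$ are then values of
fixed polynomials of degree at most $d$ in $D\le C\beta Kdk$ variables, and
$dD\le c_0M$ because $\eta d^2$ is small. By Lemma~\ref{lem:sign}, on an event of
probability at least $0.95$ that does not depend on $Q$, at least $Kk/400$ pairs
satisfy~\eqref{eq:wrong}. At most $4Bk\le C\beta Kk$ of them lie in blocks that
are not good. Thus
\[
  \norm{Y-Q'}_1\ge\Bigl(\frac1{400}-C\beta\Bigr)\frac{Kk\eta}2,
\]
which contradicts~\eqref{eq:close2} for small $c'$. Lemma~\ref{lem:red}
concludes the proof. \qed

\subsection{Lower bounds in Corollaries~\ref{cor:holder} and~\ref{cor:weight}}

Constants are as in Section~\ref{sec:cont}, and $U$ is the uniform law on
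$[0,1]^d$. Fix a smooth $\phi\ne0$ with compact support in $(0,1)$, such that
$\int\phi=0$ and $|\phi|\le1$. For $x\in[k]^d$ let
$\Phi_x(u)=\prod_j\phi(ku_j-x_j+1)$, and put $\kappa=(\int\phi^2)^d$. Given
independent uniform signs $\xi_x$, let $F_\xi$ have density
$1+\gamma\sum_x\xi_x\Phi_x$, where $\gamma=ck^{-s}$ is small enough that
$F_\xi\in\Sigma$. Let $L_\xi=(1-p)U+pF_\xi$. Then
$\int\Phi_x\,dL_\xi=p\gamma\kappa k^{-d}\xi_x$.

For $Q\in\cH$, with any source, the numbers $\int\Phi_x\,dQ$ are polynomials of
degree at most $d$ in $1+Kdk$ variables. For large $k$, Lemma~\ref{lem:sign}
applies. The $\Phi_x$ have disjoint supports, so
$\TV(L_\xi,\cH)\ge p\gamma\kappa/80$ with probability at least $0.99$. On the
other hand, with $\xi'$ an independent copy of $\xi$,
\[
  1+\chi^2\bigl(\EE L_\xi^{\otimes n},U^{\otimes n}\bigr)
  =\EE\Bigl(1+p^2\gamma^2\kappa k^{-d}\sum_x\xi_x\xi'_x\Bigr)^n
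  \le\exp\bigl(n^2p^4\gamma^4k^{-d}/2\bigr).
\]
If $np^2\le ck^{d/2}\gamma^{-2}$, no test distinguishes the null law $U$ from
these alternatives with both errors at most $1/4$. Choose $k\asymp\rho^{-1/s}$
so that $\gamma\kappa/80\ge\rho$. This proves the lower bound in
Corollary~\ref{cor:weight}. Taking $p=1$ and $\rho=\eps$ proves the one in
Corollary~\ref{cor:holder}. \qed

\end{document}
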